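# A short proof of the Edrei–Thoma theorem for symmetric Grothendieck functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yeliussizov described the homomorphisms that are nonnegative on the symmetric Grothendieck functions by reducing the problem to the Edrei–Thoma theorem. His reduction rests on a positivity statement, proved by evaluating an alternating sum of products of determinants as a count of tableaux. We replace that computation by an induction of a few lines: either multiply by $\prod_i(1+x_i)$, or remove a full column. A binomial estimate then completes the classification. It needs no normalization, and it also shows that a positive homomorphism is determined by its Edrei–Thoma parameters.

## 1. Introduction

Let $\Lambda$ be the algebra of symmetric functions over $\mathbb R$, with the usual elements $h_k,e_k,s_\mu$. Let $\hat\Lambda$ be the algebra of all symmetric power series. Write $\ell(\lambda)$ for the number of rows of a partition $\lambda$.

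A *set-valued tableau* of shape $\lambda$ has a finite nonempty set of positive integers in each box, such that every choice of one element per box gives a semistandard tableau. The *symmetric Grothendieck function* is

$$G_\lambda=\sum_T\prod_i x_i^{\#\{\text{boxes of }T\text{ containing }i\}}\in\hat\Lambda,$$

summed over the set-valued tableaux of shape $\lambda$. It is denoted $\tilde G_\lambda$ in [Y]. Its lowest-degree part is $s_\lambda$. The finite linear combinations of the $G_\lambda$ form an algebra $\Gamma$ (Buch [B]). We write $G_k=G_{(k)}$, $G_0=1$, and

$$G_\lambda=\sum_\mu r_{\lambda\mu}s_\mu,\qquad q=1+G_1=\prod_i(1+x_i)=\sum_{k\ge0}e_k .$$

A *specialization* is a unital $\mathbb R$-algebra homomorphism to $\mathbb R$. A specialization $\rho$ of $\Lambda$ is *Schur-positive* if $\rho(s_\mu)\ge0$ for all $\mu$. A specialization $\varphi$ of $\Gamma$ is *$G$-positive* if $\varphi(G_\lambda)\ge0$ for all $\lambda$, and *normalized* if $\varphi(G_1)=1$.

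The Edrei–Thoma theorem [E, T] says that $\rho$ is Schur-positive if and only if

$$\sum_{k\ge0}\rho(h_k)z^k=e^{\gamma z}\prod_{i\ge1}\frac{1+\beta_iz}{1-\alpha_iz}\tag{1}$$

for some *parameters* $\alpha_i,\beta_i,\gamma\ge0$ with $\sum_i(\alpha_i+\beta_i)<\infty$.

### Results

The main results of [Y] are Theorem A and Corollary C below. Theorem B strengthens Corollary C.

**Theorem A** ([Y, Theorem 1.4]). *Let $\varphi$ be a $G$-positive specialization of $\Gamma$. Then the specialization $\rho_\varphi$ of $\Lambda$ defined by*

$$\rho_\varphi(h_k)=\frac{\varphi(G_k)+\varphi(G_{k+1})}{1+\varphi(G_1)}\qquad(k\ge1)$$

*is Schur-positive.*

**Theorem B.** *The map $\varphi\mapsto\rho_\varphi$ is a bijection from the $G$-positive specializations of $\Gamma$ onto the Schur-positive specializations $\rho$ of $\Lambda$ with all $\beta_i<1$. Its inverse is given by the convergent series*

$$\varphi(G_\lambda)=\sum_\mu r_{\lambda\mu}\,\rho(s_\mu).\tag{2}$$

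*Moreover,*

$$1+\varphi(G_1)=e^\gamma\prod_i\frac{1+\alpha_i}{1-\beta_i}.\tag{3}$$

Setting both sides of (3) equal to $2$ and taking logarithms gives the following.

**Corollary C** ([Y, Theorem 1.5]). *If $\varphi$ is normalized and $G$-positive, then $h_k\mapsto\frac12\big(\varphi(G_k)+\varphi(G_{k+1})\big)$ defines a Schur-positive specialization whose parameters satisfy*

$$\beta_i<1\ \text{ for all } i,\qquad \gamma=\log2-\sum_i\log(1+\alpha_i)+\sum_i\log(1-\beta_i).$$

*Conversely, every Schur-positive specialization with such parameters extends, by (2), to a normalized $G$-positive specialization of $\Gamma$.*

### Previous work

The only earlier proof I know is the one in [Y]. Marberg [Mar] quotes the classification from [Y] and extends it to $K$-theoretic Schur $P$- and $Q$-functions. Gunna and Yeliussizov [GY] generalize a different result of [Y], which concerns the Grothendieck functions with alternating signs.

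The core of [Y] is that $q^{\ell(\mu)}s_\mu$ is a nonnegative combination of the $G_\nu$. The proof there has four stages.

1. Expand $q^{\ell(\mu)}s_\mu$ by a skew Cauchy identity, and then by Lenart's signed infinite expansion of Schur functions in the $G_\nu$.
2. Write the terms of the resulting alternating sum as products of determinants, using Jacobi–Trudi and the Lindström–Gessel–Viennot lemma.
3. Evaluate the sum by Cauchy–Binet and a binomial convolution.
4. Apply Lindström–Gessel–Viennot again to identify the answer as the number of "delegant" tableaux.

Theorem A is then deduced through a criterion for total nonnegativity of matrices. The constraints in Corollary C come from a case distinction and a log-concavity argument, which use the normalization.

### What is new

The induction in Lemma 2 replaces all four stages, and it computes no coefficients. The matrix criterion is not needed. One estimate, (6), replaces the case distinction and the log-concavity argument. Every result that we quote is also used in the original proof, and we assume no result of [Y].

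The estimate (6) also proves more. It shows that *every* $G$-positive $\varphi$ satisfies (2), whereas the argument in [Y] identifies only the values $\varphi(G_k)$. This step is not automatic, as the remark at the end shows.

Three ingredients are due to Yeliussizov and are proved again here: the idea of studying $q^ns_\mu$ through its Jacobi–Trudi determinant, the identity in Lemma 1(c), and the domination argument in Step 2 of Section 4. Our induction has the same shape as the classical proof of the fundamental theorem on symmetric polynomials.

## 2. Preliminaries

Let $\Gamma_n$ be the linear span of the $G_\nu$ with $\ell(\nu)\le n$. Let $\Gamma_n^+\subset\Gamma_n$ be the cone of their finite nonnegative combinations. Write $f|_n=f(x_1,\dots,x_n,0,0,\dots)$.

Besides (1) and the fact that $\Gamma$ is an algebra, we quote three standard results.

* **Jacobi–Trudi** [Mac, I (3.4)]. If $\ell(\mu)\le n$, then $s_\mu=\det(h_{\mu_i-i+j})_{i,j=1}^n$, where $h_k=0$ for $k<0$.

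* **Schur positivity** [L, Theorem 2.2]. All $r_{\lambda\mu}$ are nonnegative. This is not needed for Theorem A.

* **Pieri rule** [L, Theorem 3.2]. For $k\ge1$,
$$G_kG_\lambda=\sum_\nu\binom{\operatorname{rows}(\nu/\lambda)-1}{|\nu/\lambda|-k}G_\nu .$$
Here $\nu/\lambda$ runs over the horizontal strips with at least $k$ boxes, and $\operatorname{rows}$ counts nonempty rows. Only finitely many terms are nonzero.

Lenart states his results with signs, which the substitution $x_i\mapsto-x_i$ removes. A horizontal strip adds at most one new row, so the Pieri rule gives

$$G_k\,\Gamma_n^+\subset\Gamma_{n+1}^+\qquad(k,n\ge0).\tag{4}$$

The following facts are read off from the definition of $G_\lambda$. For $\ell(\nu)\le n$, put $\nu+1^n=(\nu_1+1,\dots,\nu_n+1)$.

**Lemma 1.**

(a) *If $\ell(\nu)>n$, then $G_\nu|_n=s_\nu|_n=0$. The map $f\mapsto f|_n$ is injective on $\Gamma_n$.*

(b) *If $\ell(\nu)\le n$, then $G_{\nu+1^n}|_n=x_1\cdots x_n\,G_\nu|_n$ and $s_{\nu+1^n}|_n=x_1\cdots x_n\,s_\nu|_n$.*

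(c) *For $k\ge0$ we have $qh_k=G_k+G_{k+1}$.*

*Proof.* (a) A column of more than $n$ boxes cannot be filled from $\{1,\dots,n\}$. For $\ell(\nu)\le n$, the polynomials $G_\nu|_n$ are linearly independent because their lowest-degree parts $s_\nu|_n$ are.

(b) With entries at most $n$, a first column of height $n$ must be $\{1\},\dots,\{n\}$. It imposes no condition on the other columns, since entries in row $i$ are always at least $i$.

(c) For $k=0$ this is the definition of $q$. Let $k\ge1$, so that neither side has a constant term. Fix a monomial of degree $d$ involving $v\ge1$ distinct variables. Its coefficient in $qh_k$ is $\binom v{d-k}$.

A tableau of shape $(k)$ with this weight is obtained by cutting the weakly increasing word of its $d$ letters into $k$ nonempty blocks, none containing a repeated letter. This means leaving uncut exactly $d-k$ of the $v-1$ gaps between different letters. So the coefficient in $G_k$ is $\binom{v-1}{d-k}$, and (c) is Pascal's rule. ∎

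## 3. Proof of Theorem A

**Lemma 2.** *If $\ell(\mu)\le n$, then $q^ns_\mu\in\Gamma_n^+$.*

*Proof.* By Jacobi–Trudi, $q^ns_\mu=\det(qh_{\mu_i-i+j})_{i,j=1}^n$. By Lemma 1(c) and (4), every product of $n$ entries lies in $\Gamma_n$. Hence $q^ns_\mu\in\Gamma_n$.

We prove positivity by induction on $n+|\mu|$. The case $n=0$ is trivial, so let $n\ge1$.

If $\ell(\mu)<n$, then $q^ns_\mu=(1+G_1)\cdot q^{n-1}s_\mu$ lies in $\Gamma_n^+$, by induction and (4).

If $\ell(\mu)=n$, write $\mu=\kappa+1^n$. By induction, $q^ns_\kappa=\sum_{\ell(\nu)\le n}c_\nu G_\nu$ is a finite sum with all $c_\nu\ge0$. Then

$$q^ns_\mu=\sum_\nu c_\nu\,G_{\nu+1^n}.$$

Indeed, both sides lie in $\Gamma_n$, and by Lemma 1(b) both restrict to $x_1\cdots x_n\,(q^ns_\kappa)|_n$. So they are equal by Lemma 1(a). ∎

*Example.* For $\mu=(2,1)$, start from $q=1+G_1$. Add a column of height 1, multiply by $q$, and add a column of height 2:

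$$\begin{aligned}
qs_1&=G_1+G_2,\\
q^2s_1&=G_1+2G_2+G_3+G_{(1,1)}+2G_{(2,1)}+G_{(3,1)},\\
q^2s_{(2,1)}&=G_{(2,1)}+2G_{(3,1)}+G_{(4,1)}+G_{(2,2)}+2G_{(3,2)}+G_{(4,2)}.
\end{aligned}$$

**Proof of Theorem A.** Put $Q=\varphi(q)\ge1$. By Lemma 1(c), $\varphi(qh_k)=Q\rho_\varphi(h_k)$ for every integer $k$. Applying $\varphi$ to the determinant in the proof of Lemma 2 gives

$$\varphi(q^ns_\mu)=Q^n\rho_\varphi(s_\mu)\qquad\text{whenever }\ell(\mu)\le n.\tag{5}$$

The left side is nonnegative by Lemma 2. ∎

## 4. Proof of Theorem B

### Step 1. A $G$-positive $\varphi$ is recovered from $\rho=\rho_\varphi$ by (2)

Keep $Q=\varphi(q)\ge1$. Fix $\lambda$, let $m=\ell(\lambda)$, and for $n\ge m$ put

$$T_n=\sum_{\ell(\mu)\le n}r_{\lambda\mu}s_\mu .$$

This is a finite sum, because $T_n|_n=G_\lambda|_n$ is a polynomial. All terms of (2) are nonnegative, so it suffices to show that $\rho(T_n)\to\varphi(G_\lambda)$.

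For $f\in\Gamma$, let $[f]_{>n}$ be the part of its $G$-expansion indexed by partitions with more than $n$ rows. Then

$$q^nT_n=q^nG_\lambda-[q^nG_\lambda]_{>n}.$$

This follows from Lemma 1(a): both sides lie in $\Gamma_n$ (the left side by Lemma 2), and both restrict to $(q^nG_\lambda)|_n$. Now apply $\varphi$, use (5), and expand $q^n=(1+G_1)^n$:

$$Q^n\big(\varphi(G_\lambda)-\rho(T_n)\big)=\sum_{j=0}^n\binom nj\,\varphi\Big(\big[G_1^{\,n-j}G_\lambda\big]_{>n}\Big).$$

By (4), $G_1^{\,n-j}G_\lambda\in\Gamma^+_{n-j+m}$. So the bracket vanishes for $j\ge m$. For $j<m$, its value under $\varphi$ lies between $0$ and $\varphi(G_1^{\,n-j}G_\lambda)=(Q-1)^{n-j}\varphi(G_\lambda)$. Therefore

$$0\le\varphi(G_\lambda)-\rho(T_n)\le\varphi(G_\lambda)\sum_{j=0}^{m-1}\binom nj\frac{(Q-1)^{n-j}}{Q^n}.\tag{6}$$

The $j$th summand is at most $n^j(1-1/Q)^{n-j}$, which tends to $0$ as $n\to\infty$. This proves (2), so $\varphi\mapsto\rho_\varphi$ is injective. The case $\lambda=(1)$ of (2) gives

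$$\sum_{k\ge0}\rho(e_k)=1+\varphi(G_1)<\infty.\tag{7}$$

### Step 2. Every Schur-positive $\rho$ with $\sum_k\rho(e_k)<\infty$ occurs

Write $f^{(d)}$ for the degree-$d$ part of $f\in\hat\Lambda$, and put

$$A=\Big\{f\in\hat\Lambda:\ \sum_d|\rho(f^{(d)})|<\infty\Big\},\qquad \hat\rho(f)=\sum_d\rho(f^{(d)})\quad(f\in A).$$

By the Cauchy product of absolutely convergent series, $A$ is an algebra containing $\Lambda$, and $\hat\rho$ is a specialization of $A$ extending $\rho$. By hypothesis $G_1\in A$.

By the Pieri rule, $G_1G_\kappa$ contains $G_\nu$ with coefficient $1$ whenever $\nu/\kappa$ is a single box. Building $\lambda$ one box at a time shows that $G_1^{|\lambda|}-G_\lambda$ is a nonnegative combination of the $G_\nu$. So this difference has nonnegative Schur coefficients, as does $G_\lambda$. Hence

$$0\le\rho\big(G_\lambda^{(d)}\big)\le\rho\big((G_1^{|\lambda|})^{(d)}\big)\qquad\text{for all }d.$$

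It follows that $G_\lambda\in A$ and $\hat\rho(G_\lambda)\ge0$. Thus the restriction $\varphi$ of $\hat\rho$ to $\Gamma$ is $G$-positive. Applying $\hat\rho$ to Lemma 1(c) gives $\rho_\varphi=\rho$.

### Step 3. The parameters

By Steps 1 and 2, $\varphi\mapsto\rho_\varphi$ is a bijection onto the Schur-positive $\rho$ with $\sum_k\rho(e_k)<\infty$. Since $\sum_k e_kz^k=\big(\sum_k h_k(-z)^k\big)^{-1}$, formula (1) gives

$$\sum_{k\ge0}\rho(e_k)z^k=e^{\gamma z}\prod_i(1+\alpha_iz)(1+\beta_iz+\beta_i^2z^2+\cdots).$$

Every factor has nonnegative coefficients and constant term $1$. By monotone convergence we may set $z=1$, allowing the value $+\infty$. If some $\beta_i\ge1$, the value is infinite. Otherwise it is $e^\gamma\prod_i(1+\alpha_i)/(1-\beta_i)$, which is finite because $\sum_i(\alpha_i+\beta_i)<\infty$. This identifies the image of the bijection, and with (7) it proves (3). ∎

**Remark.** The injectivity in Theorem B needs an argument, because the one-row functions $G_k$ do not generate $\Gamma$. For each real $y$, the substitution $(x_1,x_2,x_3,\dots)=(-1,y,0,\dots)$ is a specialization of $\Gamma$. It sends $q$ to $0$, so by Lemma 1(c) it sends $G_k$ to $(-1)^k$, whatever $y$ is. But it sends $G_{(1,1)}$ to $-y$.
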